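# Bidder Selection in Position Auctions: A Short Proof via Binomial Thinning

Claude

*Autonomous unpublished manuscript*

## Abstract

The Bidder Selection Problem (BSP) asks which $k$ of $n$ bidders with independent values to invite to a position auction in order to maximize expected welfare. Gravin, Xu and Zhou (WWW 2024) proved that it has a polynomial-time $(1-O(k^{-1/4}))$-approximation. Their proof controls a Poisson relaxation and a Chernoff relaxation by separate estimates.

We give a short proof with one relaxation, which is a linear program. Binomial thinning rewrites the welfare exactly in terms of concave functions with slowly varying slopes, and a single variance bound shows that Jensen's inequality is nearly tight for them. The resulting algorithm is deterministic, and it is a $(1-4k^{-1/4})$-approximation to both the fractional and the integral BSP. The same bound also proves the guarantees of the original algorithms.

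## 1 Introduction

An advertising platform often has time to score only $k$ of its $n$ candidate advertisers accurately. It must choose them from rough estimates, modeled as independent prior distributions. The chosen advertisers then compete in a position auction, where higher values receive slots with higher click-through rates. Making this choice so as to maximize expected welfare is the Bidder Selection Problem (BSP).

**Prior Results for the BSP.** With a single slot, the task is to pick $k$ random variables with the largest expected maximum. This case is already NP-hard [5, 9]. Chen et al. [4] gave a PTAS for it, and Mehta et al. [9] and Segev and Singla [10] gave efficient PTASes.

Gravin, Xu and Zhou [6] treated arbitrary position auctions. Their main result is a polynomial-time $(1-43k^{-1/4})$-approximation to the fractional BSP. Randomized rounding turns it into a $(1-43k^{-1/4}-O(k^{-1/2}))$-approximation to the integral BSP in expectation. We know of no other proof of this result.

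### 1.1 Our Results

We prove the main result of [6] in a slightly stronger form.

1. One linear program gives a $(1-4k^{-1/4})$-approximation to the fractional BSP for any position auction (Theorem 4.2).
2. Deterministic rounding gives the same ratio for the integral BSP (Theorem 4.3).

The complete proof consists of Claims 3.2 and 4.1, Lemma A.1, and Appendix B. Its only external ingredient is that linear programs can be solved in polynomial time.

**Theoretical Implications.** Two further appendices apply Lemma A.1, and the main proof does not depend on them. Appendix C proves the guarantees of the algorithms of [6] themselves, with $6$ in place of $43$. Appendix D improves the loss to $O((\ln k/k)^{1/3})$ and recovers the single-item bound of [6].

**Comparison with the Previous Proof.** We keep three things from [6]: the integral over thresholds, the small set of bidders who are always invited, and the scaling step that makes room for them.

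We replace the probabilistic analysis, which is the bulk of that proof. For high thresholds, [6] combines a cited total variation bound for Poisson approximation with a coupling estimate of the earth mover's distance. For low thresholds, it applies Chernoff bounds through a six-part auxiliary lemma, a numerically evaluated integral and seven further cases. Here, one exact identity and one second-moment estimate cover all thresholds. The main proof uses no Poisson variables, tail bounds or nonlinear programming.

### 1.2 Other Related Work

Solving a linear relaxation and then applying pipage rounding is the method of Ageev and Sviridenko [1], extended to submodular functions by Calinescu et al. [3]. Our rounding step is theirs.

Closest to our relaxation is the linear program of Barman, Fawzi and Fermé [2] for concave coverage, which they analyze by comparison with a Poisson variable. Their vehicle-target example has ratio $(1-e^{-p})/p$. Up to scaling, its objective is our function $h$ for one slot and no fixed bidders.

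Binomial thinning is a classical operation due to Rényi; see [7]. What we add is its use to bring the BSP into concave coverage form, together with Lemma A.1.

Recently, Liu [8] gave a PTAS for the expected sum of the top $\ell$ values under packing constraints of fixed dimension. That scheme relies on enumeration, and its running time depends on the accuracy.

## 2 Preliminaries

Bidders $i\in[n]$ have independent values $v_i\ge0$. As in [6], the distributions have finite supports and are listed explicitly. All input numbers are rational. The slots have weights $w_1\ge\dots\ge w_n\ge0$, and we put $w_j=0$ for $j>n$. The capacity is an integer $1\le k<n$.

**Bidder Selection.** For $\mathbf x\in[0,1]^n$, invite each bidder $i$ independently with probability $x_i$, and give uninvited bidders value zero. If $v_{(1)}\ge\dots\ge v_{(n)}$ are the resulting values, the expected welfare is
$$\mathrm{SW}(\mathbf x)=\mathbf E\Big[\sum_j w_jv_{(j)}\Big].$$
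The *fractional BSP* maximizes $\mathrm{SW}(\mathbf x)$ subject to $\sum_ix_i\le k$. The *integral BSP* also requires $\mathbf x\in\{0,1\}^n$. Throughout, $\mathsf{OPT}$ denotes the fractional optimum, which is at least the integral one.

**Bernoulli Representation.** Let $q_i(\tau)=\Pr[v_i\ge\tau]$ and $\phi(j)=w_1+\dots+w_j$, with $\phi(0)=0$. Writing $v_{(j)}=\int_0^\infty\mathbb I[v_{(j)}\ge\tau]\,d\tau$ gives
$$\mathrm{SW}(\mathbf x)=\int_0^\infty\mathbf E[\phi(Z)]\,d\tau,\qquad Z=\sum_{i\in[n]}\mathrm{Ber}\big(x_iq_i(\tau)\big).\tag{1}$$
The summands in such sums are always independent. Since $\phi$ is nondecreasing, so is $\mathrm{SW}$ in each coordinate.

The integrand is constant between consecutive support points and vanishes after the last one. The law of $Z$ is obtained by repeated convolution. Hence $\mathrm{SW}(\mathbf x)$ can be computed exactly in polynomial time.

## 3 New Mathematical Formulation

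Fix a set $B$ of bidders who are always invited, let $M=[n]\setminus B$, and fix $\delta\in(0,1]$. At each threshold $\tau>0$ define
$$\theta=\max\Big\{\delta,\ \max_{i\in M}q_i\Big\},\qquad L=\frac1\theta\sum_{i\in B}q_i,\qquad Z_B=\sum_{i\in B}\mathrm{Ber}(q_i).$$
We omit $\tau$ from the notation.

**Definition 3.1 (Thinned Objective).** For integers $j\ge0$, let
$$h(j)=\mathbf E\big[\phi\big(Z_B+\mathrm{Bin}(j,\theta)\big)\big],\qquad s_j=h(j+1)-h(j).$$
Extend $h$ to $[0,\infty)$ by linear interpolation. For $\mathbf x\in[0,1]^n$ with $\mathbf x_B=\mathbf 1$, the **thinned objective** is
$$U(\mathbf x)=\int_0^\infty h(\mu(\mathbf x))\,d\tau,\qquad\text{where }\ \mu(\mathbf x)=\sum_{i\in M}\frac{x_iq_i}{\theta}.$$

**Claim 3.2 (Thinning).** *Let $\mathbf x_B=\mathbf 1$ and $N=\sum_{i\in M}\mathrm{Ber}(x_iq_i/\theta)$. At every threshold:*

- *(a) $\mathbf E[\phi(Z)]=\mathbf E[h(N)]$, and $\mathbf{Var}[N]\le\mathbf E[N]=\mu(\mathbf x)$;*
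- *(b) $0\le(1-\theta)s_j\le s_{j+1}\le s_j$ for all $j\ge0$;*
- *(c) $h(0)\ge Ls_0$.*

*Proof.* (a) Generate the contribution of $i\in M$ to $Z$ in two stages. First, $i$ becomes a candidate with probability $x_iq_i/\theta\le1$. Then each candidate is kept independently with probability $\theta$. Given that there are $N$ candidates, $Z$ is distributed as $Z_B+\mathrm{Bin}(N,\theta)$. The variance bound holds for each Bernoulli summand, and hence for $N$.

(b) Let $W=Z_B+\mathrm{Bin}(j,\theta)$. One more candidate raises this count by one with probability $\theta$, so
$$s_j=\theta\,\mathbf E[w_{W+1}],\qquad s_{j+1}=\theta\,\mathbf E\big[(1-\theta)w_{W+1}+\theta w_{W+2}\big].$$
Now use $0\le w_{W+2}\le w_{W+1}$.

(c) Write $Z_B=\sum_{i\in B}\xi_i$ with $\xi_i\sim\mathrm{Ber}(q_i)$, and let $Z_{<i}$ be the sum of the terms preceding $\xi_i$. Telescoping gives $\phi(Z_B)=\sum_{i\in B}\xi_i\,w_{Z_{<i}+1}$. Since $\xi_i$ is independent of $Z_{<i}$, and $Z_{<i}\le Z_B$,
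$$h(0)=\sum_{i\in B}q_i\,\mathbf E[w_{Z_{<i}+1}]\ge\theta L\,\mathbf E[w_{Z_B+1}]=Ls_0.\qquad\square$$

By (b), $h$ is concave. Thus $U$ is nonnegative, concave and piecewise linear.

### 3.1 Overview of Our Approach

By Claim 3.2(a), we pass from $\mathrm{SW}$ to $U$ by replacing $\mathbf E[h(N)]$ with $h(\mathbf E[N])$. This changes little in two situations.

1. If $\theta$ is small, then by (b) the slopes of $h$ vary slowly, so $h$ is almost linear.
2. If $L$ is large, then by (c) the slopes of $h$ are small compared with its value, so the fluctuations of $N$ hardly matter.

Lemma A.1 makes both statements precise in one calculation: the relative error is at most $\min\{\theta,L^{-1/2}\}$. It remains to choose a small $B$ that puts every threshold in one of the two situations.

## 4 Our Algorithm

### 4.1 Algorithm for Position Auctions

**Fixing a Small Bidder Set.** Following [6], we fix the bidders with the highest upper quantiles.

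**Claim 4.1 (Small Bidder Set).** *Given $m\in[n]$ and $\delta\in(0,1]$, one can find in polynomial time a set $B$ of $m$ bidders and a number $\eta\ge0$ such that*

- *(a) $q_i(\tau)\ge\delta$ for all $i\in B$ and $\tau\le\eta$;*
- *(b) $q_i(\tau)<\delta$ for all $i\notin B$ and $\tau>\eta$.*

*Proof.* Let $t_i$ be the largest support point of $v_i$ with $q_i(t_i)\ge\delta$. Then $q_i(\tau)\ge\delta$ exactly when $\tau\le t_i$. Let $B$ consist of $m$ bidders with the largest $t_i$, and let $\eta=\min_{i\in B}t_i$. $\square$

> **Algorithm 1: Fractional BSP for Position Auctions**
>
> Let $m=\lceil k^{3/4}\rceil$ and $\delta=\varepsilon=m/k$.
> 1. Find $B$ by Claim 4.1.
> 2. Return a maximizer $\tilde{\mathbf x}$ of $U$ over
> $$P=\Big\{\mathbf x\in[0,1]^n:\ \mathbf x_B=\mathbf 1,\ \sum_ix_i\le k\Big\}.$$

**Theorem 4.2.** *For any position auction, Algorithm 1 runs in polynomial time and*
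$$\mathrm{SW}(\tilde{\mathbf x})\ge(1-\varepsilon)^2\,\mathsf{OPT}\ge(1-4k^{-1/4})\,\mathsf{OPT}.$$

The proof is in Appendix B.1.

### 4.2 Rounding

Because $\mathrm{SW}$ can be evaluated exactly, pipage rounding [1, 3] loses nothing.

> **Algorithm 2: Integral BSP**
>
> 1. Let $\mathbf x$ be the output of Algorithm 1.
> 2. While two coordinates $x_i,x_j$ are fractional, intersect the line $\mathbf x+t(\mathbf e_i-\mathbf e_j)$ with $[0,1]^n$. Move $\mathbf x$ to the endpoint with the larger $\mathrm{SW}$.
> 3. If a fractional coordinate remains, raise it to $1$. Return $\mathbf x$.

**Theorem 4.3.** *For any position auction, Algorithm 2 runs in deterministic polynomial time and selects at most $k$ bidders, with expected welfare at least $(1-4k^{-1/4})\,\mathsf{OPT}$.*

The proof is in Appendix B.2.

## 5 Concluding Remarks

After a few bidders are fixed, the BSP is a concave coverage problem whose natural linear relaxation is nearly exact. Our contribution is to the analysis: we have not implemented the linear program and make no claim about its speed in practice. We leave open whether a loss of $O(k^{-1/2})$ is achievable in polynomial time for all position auctions.

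## A Jensen Approximation of the Bernoulli Objective

**Lemma A.1.** *Let $\theta\in(0,1]$ and $L\ge0$. Let $h:[0,\infty)\to\mathbb R$ be linear with slope $s_j$ on each interval $[j,j+1]$, and suppose that*
$$0\le(1-\theta)s_j\le s_{j+1}\le s_j\quad(j\ge0),\qquad h(0)\ge Ls_0.$$
*If $N$ is a random nonnegative integer with mean $\mu$ and variance at most $\mu$, then*
$$(1-\gamma)\,h(\mu)\le\mathbf E[h(N)]\le h(\mu),\qquad\text{where }\ \gamma=\min\big\{\theta,\ (\mu+L)^{-1/2}\big\}.$$

*Proof.* The upper bound is Jensen's inequality. For the lower bound we may assume $\mu>0$, since otherwise $N=0$.

Let $s=s_{\lfloor\mu\rfloor}$. For an integer $j\ge0$, let $\sigma_j=\frac{h(j)-h(\mu)}{j-\mu}$ be the chord slope, with $\sigma_j=s$ if $j=\mu$. Since $\mathbf E[N-\mu]=0$,
$$h(\mu)-\mathbf E[h(N)]=\mathbf E\big[(s-\sigma_N)(N-\mu)\big].\tag{2}$$

Extend $h$ to $[-L,0]$ with slope $s_0$. It remains concave and $h(-L)\ge0$, so the chord from $-L$ to $\mu$ has slope at most $c=h(\mu)/(\mu+L)$. The slope of a chord through $\mu$ can only decrease as its other endpoint moves right. Hence $s$ and $\sigma_j$ lie in $[0,c]$.

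Moreover, $s$ and $\sigma_j$ are both weighted averages of consecutive slopes $s_a,\dots,s_{a+d}$ with $d\le|j-\mu|$. The indices run from $\lfloor\mu\rfloor$ to $j-1$ if $j>\mu$, and from $j$ to $\lfloor\mu\rfloor$ otherwise. So the smaller of $s,\sigma_j$ is at least $(1-\theta)^d\ge1-\theta d$ times the larger. Together, these two facts give
$$|s-\sigma_j|\le c\cdot\min\{1,\ \theta|j-\mu|\}.$$

Finally, $\mathbf E[(N-\mu)^2]\le\mu$, and so $\mathbf E|N-\mu|\le\sqrt\mu$. Therefore (2) is at most
$$\frac{h(\mu)}{\mu+L}\cdot\min\{\sqrt\mu,\ \theta\mu\}\le\gamma\,h(\mu).\qquad\square$$

## B Missing Proofs

### B.1 Proof of Theorem 4.2

**Running Time.** Consider the bounded intervals $I$ into which the support points cut $(0,\infty)$. On each of them $h$ and $\mu$ do not depend on $\tau$, and beyond them the integrand of $U$ is zero. Since $h$ is concave and $0\le\mu(\mathbf x)\le n$, step 2 is the linear program
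$$\max\ \sum_I|I|\,u_I\quad\text{s.t.}\quad\mathbf x\in P,\qquad u_I\le h_I(j)+s_{I,j}\big(\mu_I(\mathbf x)-j\big)\quad\text{for all }I\text{ and }j=0,\dots,n.$$
Its coefficients are rational and can be computed in polynomial time by convolution.

**Approximation.** Note that $k^{-1/4}\le\varepsilon\le2k^{-1/4}$ and $\varepsilon\le1$. By Claim 4.1:

- if $\tau>\eta$, then $\theta=\varepsilon$;
- if $\tau\le\eta$, then $L\ge m\varepsilon\ge\sqrt k\ge\varepsilon^{-2}$.

So by Claim 3.2, Lemma A.1 applies at every threshold with $\gamma\le\varepsilon$. Integrating over $\tau$ gives
$$(1-\varepsilon)\,U(\mathbf x)\le\mathrm{SW}(\mathbf x)\le U(\mathbf x)\qquad\text{whenever }\mathbf x_B=\mathbf 1.\tag{3}$$

Let $\mathbf x^*$ be a fractional optimum, and put $\mathbf x^+=(\mathbf 1_B,\mathbf x^*_M)$. By monotonicity, $\mathrm{SW}(\mathbf x^+)\ge\mathsf{OPT}$. The point
$$\mathbf x'=(1-\varepsilon)\,\mathbf x^++\varepsilon\,(\mathbf 1_B,\mathbf 0_M)$$
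lies in $P$, because its coordinates sum to at most $m+(1-\varepsilon)k=k$. Since $U$ is concave and nonnegative, $U(\mathbf x')\ge(1-\varepsilon)U(\mathbf x^+)$. By (3) and the optimality of $\tilde{\mathbf x}$,
$$\mathrm{SW}(\tilde{\mathbf x})\ge(1-\varepsilon)U(\tilde{\mathbf x})\ge(1-\varepsilon)U(\mathbf x')\ge(1-\varepsilon)^2U(\mathbf x^+)\ge(1-\varepsilon)^2\,\mathsf{OPT}.\qquad\square$$

### B.2 Proof of Theorem 4.3

Fix a threshold, and let $Z'$ be the contribution to $Z$ of all bidders except $i$ and $j$. Then
$$\mathbf E[\phi(Z)]=\mathbf E[\phi(Z')]+(x_iq_i+x_jq_j)\,\mathbf E[w_{Z'+1}]-x_ix_jq_iq_j\,\mathbf E[w_{Z'+1}-w_{Z'+2}].$$
The last expectation is nonnegative, and $-(x_i+t)(x_j-t)$ is convex in $t$. So $\mathrm{SW}$ is convex along the line in step 2, and the move does not decrease it.

Each move preserves $\sum_ix_i$ and a common denominator of the coordinates, and makes at least one more coordinate integral. Hence there are at most $n$ moves, each taking polynomial time. Step 3 does not decrease $\mathrm{SW}$, and it respects the capacity because $k$ is an integer. Theorem 4.2 now gives the bound. $\square$

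## C Guarantees for the Original Algorithms

The theorems of [6] are stated for two particular algorithms. We show that Lemma A.1 covers these as well.

The fractional algorithm of [6] uses the same $m$ and $\delta=\varepsilon$. It takes a set $B$ of $m$ bidders and a number $\eta$ such that $\sum_{i\in B}q_i\ge\sqrt k$ for $\tau\le\eta$, and $q_i<\varepsilon$ for $i\in M$ and $\tau>\eta$. Claim 4.1 supplies such a pair. With $\phi$ linearly interpolated, the algorithm maximizes over $P$ the function
$$V(\mathbf x)=\int_0^\eta\phi(\mathbf E[Z])\,d\tau+\int_\eta^\infty\mathbf E\big[\phi\big(Z_B+\mathrm{Pois}(\theta\mu(\mathbf x))\big)\big]\,d\tau.$$
The integral algorithm samples a set $Y$ from the maximizer, including each bidder independently. It returns $S=Y$ if $|Y|\le k$, and a uniformly random $k$-subset $S$ of $Y$ otherwise.

**Theorem C.1.** *These algorithms achieve $(1-6k^{-1/4})\,\mathsf{OPT}$ and, in expectation, $(1-6k^{-1/4}-k^{-1/2})\,\mathsf{OPT}$, respectively.*

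*Proof.* For $R\sim\mathrm{Pois}(\lambda)$, the second derivative of $\mathbf E[\phi(Z_B+R)]$ in $\lambda$ is $\mathbf E[w_{Z_B+R+2}-w_{Z_B+R+1}]\le0$. So $V$ is concave. As in [6], standard convex programming maximizes it in polynomial time; numerical error is absorbed by the gap between $6$ and $43$.

We compare the integrands of $V$ and $\mathrm{SW}$.

- For $\tau\le\eta$, apply Lemma A.1 to $\phi$ and $Z$, with $\theta=1$ and $L=0$. Since $\mathbf E[Z]\ge\sqrt k$, both integrands lie between $(1-\varepsilon)\phi(\mathbf E[Z])$ and $\phi(\mathbf E[Z])$.
- For $\tau>\eta$ we have $\theta=\varepsilon$. Thinning $N'\sim\mathrm{Pois}(\mu)$ at rate $\theta$ gives $\mathrm{Pois}(\theta\mu)$, so the integrand of $V$ is $\mathbf E[h(N')]$. Lemma A.1 applies to both $N$ and $N'$, so both integrands lie between $(1-\varepsilon)h(\mu)$ and $h(\mu)$.

Thus each of $V$ and $\mathrm{SW}$ is at least $1-\varepsilon$ times the other. With $\mathbf x'$ and $\mathbf x^+$ from Appendix B.1, the maximizer $\mathbf x$ of $V$ satisfies
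$$\mathrm{SW}(\mathbf x)\ge(1-\varepsilon)V(\mathbf x')\ge(1-\varepsilon)^2V(\mathbf x^+)\ge(1-\varepsilon)^3\,\mathsf{OPT}\ge(1-6k^{-1/4})\,\mathsf{OPT}.$$

For the rounding, condition on a set $Y$ with $|Y|>k$. Each of its bidders survives with probability $k/|Y|$, and the survivors could keep their slots. Hence $\mathbf E[\mathrm{SW}(S)\mid Y]\ge\frac{k}{|Y|}\mathrm{SW}(Y)$. As $\mathrm{SW}(S)\le\mathsf{OPT}$, this gives
$$\mathrm{SW}(Y)-\mathbf E[\mathrm{SW}(S)\mid Y]\le\frac{|Y|-k}{k}\,\mathsf{OPT}.$$
The mean and variance of $|Y|$ are at most $k$, so $\mathbf E[(|Y|-k)^+]\le\sqrt k$. Since $\mathbf E[\mathrm{SW}(Y)]=\mathrm{SW}(\mathbf x)$, the expected loss is at most $k^{-1/2}\,\mathsf{OPT}$. $\square$

## D Better Rates from Other Fixed Sets

Take any rational $\delta\in(0,1]$ and any $B$ with $|B|\le k$. If the error in Lemma A.1 is at most $\bar\gamma$ at every threshold, then the argument of Appendix B, with scaling factor $1-|B|/k$, gives the ratio $(1-\bar\gamma)(1-|B|/k)$.

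**Theorem D.1.** *The integral BSP has a deterministic polynomial-time approximation with ratio*

- *(a) $1-O\big((\ln k/k)^{1/3}\big)$ for any position auction;*
- *(b) $1-O\big(\sqrt{\ln k/k}\big)$ for the single-item auction, matching the fractional bound of [6].*

*Proof.* We may assume that $k$ exceeds a suitable constant.

(a) Let $J=\lceil\log_2k\rceil$, $m=\lceil(k/J)^{2/3}\rceil$ and $\delta=2^{-J}$. For each $j\in[J]$, apply Claim 4.1 with parameters $m$ and $2^{-j}$ to get $B_j$ and $\eta_j$. Let $B=\bigcup_jB_j$.

If $\theta=\delta$ at a threshold $\tau$, the error there is at most $1/k$. Otherwise $\theta=q_i$ for some $i\notin B$, and $2^{-j}\le\theta\le2^{1-j}$ for some $j\in[J]$. Claim 4.1(b) then forces $\tau\le\eta_j$, and Claim 4.1(a) gives $L\ge m2^{-j}/\theta\ge m/2$.

So we can take $\bar\gamma=\max\{1/k,\sqrt{2/m}\}$, while $|B|/k\le Jm/k$. Both are $O((J/k)^{1/3})$.

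(b) Here $w_1=1$ and all other weights are zero. Apply Claim 4.1 with $m=\lceil\sqrt{k\ln k}\rceil$ and $\delta=m/k$. For $\tau>\eta$ we have $\theta=\delta$. For $\tau\le\eta$,
$$r=\Pr[Z_B=0]\le e^{-\delta m}\le1/k.$$
Since $h(0)=1-r$ and $s_0=\theta r$, Lemma A.1 applies with $k-1$ in place of $L$. So we can take $\bar\gamma=\max\{\delta,(k-1)^{-1/2}\}$, while $|B|/k=\delta$. Both are $O(\sqrt{\ln k/k})$. $\square$
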